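# A definable well-order with GCH from one dominating real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooke-Taylor proved that one can force a definable well-order of the universe while preserving GCH and proper classes of very large cardinals. We give a short proof. We add one Hechler real, and then, at each of a sparse class of cardinals, let the generic either add Cohen subsets or do nothing. Its choices can be read off from a principle about $\omega$-sequences. No diamond sequence has to be forced, and no embedding has to be lifted through a class forcing.

## 1. Introduction

### Previous results

McAloon [14] forced $V=\mathrm{HOD}$ by coding sets into the continuum function. This has a very short proof (see [10]), but it destroys GCH. McAloon also obtained $V=\mathrm{HOD}+\mathrm{GCH}+V\ne L$ by forcing over $L$.

Brooke-Taylor [3] forced $V=\mathrm{HOD}+\mathrm{GCH}$ over any model of GCH, preserving proper classes of large cardinals. He coded sets into the pattern of cardinals at which $\diamondsuit^*$ holds. This has remained the standard method when GCH is required; see, for example, [4]. Asperó and Friedman [1] used a more elaborate club-guessing construction to obtain a locally definable well-order while preserving GCH and all supercompact cardinals.

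### The theorem

Below, $j:V\to M$ is an elementary embedding into a transitive class, and $j^\omega(\kappa)=\sup_n j^n(\kappa)$. The *listed properties* of a cardinal $\kappa$ are the eight considered in [3].

* **Strength properties.** Some $j$ with critical point $\kappa$ has $V_\rho\subseteq M$. Here $\rho$ is $\kappa$ (measurable), $\kappa+\eta$ ($\eta$-strong), $j^n(\kappa)$ ($n$-superstrong, $n\le\omega$), or $j(\kappa)+1$ (hyperstrong).
* **Closure properties.** Some $j$ with critical point $\kappa$ has ${}^\mu M\subseteq M$. Here $\mu=\eta$ with $\kappa\le\eta<j(\kappa)$ ($\eta$-supercompact), or $\mu=j^m(\kappa)$ ($m$-huge, $m<\omega$).
* **$\eta$-extendible**, for $\eta\ge1$. Some elementary $j:V_{\kappa+\eta}\to V_\zeta$ has critical point $\kappa$.
* **Woodin.** For every $f:\kappa\to\kappa$ there are $\alpha<\kappa$ closed under $f$ and $j$ with critical point $\alpha$ such that $V_{j(f)(\alpha)}\subseteq M$.

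Requiring $\eta<j(\kappa)$ for strongness or extendibility makes no difference to the proof. All the listed properties imply inaccessibility. Classes are definable, with parameters allowed unless stated otherwise.

**Theorem.** *Assume ZFC + GCH. Let $K$ be a proper class of ordinals and let $h:\mathrm{Ord}\to\mathrm{Ord}$ be a class function. There is a definable reverse Easton iteration such that every generic extension $V[G]$ has the following properties.*

1. *$V[G]$ satisfies ZFC + GCH and has the same cardinals and cofinalities as $V$.*
2. *$V[G]=L[A]$ for a class $A$ of ordinals definable in $V[G]$ without parameters. In particular, $V[G]$ has a parameter-free definable well-order and satisfies $V=\mathrm{HOD}$.*
3. *Every $\kappa$ that is not a limit point of $K$ retains each listed property that it has in $V$, for all $n\le\omega$, $m<\omega$ and $\eta\le h(\kappa)$.*

This gives the conclusions of both preservation theorems in [3, §4], from the same hypotheses, with a simpler forcing in place of the $\diamondsuit^*$ iteration.

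The main theorem there fixes a listed property $\varphi$, whose parameter is a constant $\eta$ or a ground-model value $g(\kappa)$. It preserves every $\varphi$-cardinal that is not a limit of $\varphi$-cardinals. To obtain it, let $h$ give the parameter and let $K$ be the class of $\varphi$-cardinals. If these form a set, let $K$ instead be the class of ordinals above their supremum.

The final theorem there assumes a proper class of $\varphi_0$-cardinals and fixes an ordinal $\delta$. At cardinals that are not limits of $\varphi_0$-cardinals, it preserves all the properties at once, with $\eta$-strongness, $\eta$-extendibility and $\kappa^{+\eta}$-supercompactness for $\eta<\delta$. To obtain it, let $K$ be the class of $\varphi_0$-cardinals and let $h(\kappa)=\kappa^{+\delta}$.

### What is new

The contribution is the proof. Its coding principle is made true at all large regular cardinals simultaneously by a single dominating real. To my knowledge this coding is new. Each main step of [3] is removed or shortened.

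| Step | In [3] | Here |
|---|---|---|
| Making the principle true at $\kappa$ | Kurepa tree forcing, and a constructibility lemma whose proof is cited | No forcing at $\kappa$; a pigeonhole argument |
| Making it false | A transfinite binary tree of conditions, counting, and preservation of stationarity | One $\omega$-sequence of conditions |
| Decoding | Blocks of coding points, compared between $V$ and $V[G]$ | The coding points need not be known |
| Large cardinals | Lifting embeddings through the class forcing | Small forcing and Lévy absoluteness |

Letting the generic do the coding, and coding sparsely, are ideas taken from [3]. Lottery sums are as in Hamkins [8]. The coding principle is a club version of Kunen's interval-hitting axiom (see [2]). That a generic real can create guessing principles at $\omega_1$ is familiar from Juhász [11]. That small forcing leaves a trace at much larger cardinals is a theme of Hamkins [7]. Preserving $\Sigma_2$ properties by coding above their witnesses is used in [4].

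No result of [3] is used below.

## 2. The coding principle

Let $\kappa$ be regular and uncountable. A *ladder system* on $\kappa$ assigns to each $\alpha<\kappa$ of cofinality $\omega$ a strictly increasing cofinal map $\ell_\alpha:\omega\to\alpha$. A set $X$ *hits* $\ell_\alpha$ if it meets the interval $[\ell_\alpha(n),\ell_\alpha(n+1))$ for all but finitely many $n$.

> $\mathrm{IH}(\kappa)$: There is a ladder system $\ell$ on $\kappa$ such that for every unbounded $X\subseteq\kappa$ there is a club $D\subseteq\kappa$ with $X$ hitting $\ell_\alpha$ for all $\alpha\in D$ of cofinality $\omega$.

Ladder systems are coded by subsets of $\kappa$, so the truth of $\mathrm{IH}(\kappa)$ depends only on $\mathcal P(\kappa)$.

**Lemma 1.** *Any forcing of size less than $\kappa$ that preserves cofinalities and adds a dominating real forces $\mathrm{IH}(\kappa)$.*

*Proof.* Let $g$ be generic, and let $d\in V[g]$ eventually dominate every function in $({}^\omega\omega)^V$. Put $k_0=0$ and $k_{n+1}=\max(k_n,d(k_n))+1$. Every infinite $a\subseteq\omega$ in $V$ meets $[k_n,k_{n+1})$ for all but finitely many $n$, because $d$ dominates $k\mapsto\min(a\setminus k)$. Take any ladder system $\ell\in V$ and define
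$$\ell'_\alpha(n)=\ell_\alpha(k_n).$$

Let $X=\dot X^g$ be unbounded in $\kappa$. It is the union of the fewer than $\kappa$ ground-model sets $\{\xi:p\Vdash\xi\in\dot X\}$, for $p\in g$. So one of these sets, $Y$, is unbounded. Its limit points form a club in $\kappa$. If $\alpha$ is such a limit point and has cofinality $\omega$, then
$$a=\{k:Y\text{ meets }[\ell_\alpha(k),\ell_\alpha(k+1))\}$$
is infinite and belongs to $V$. Hence $Y$, and therefore $X$, hits $\ell'_\alpha$. ∎

Let $\mathrm{Add}(\kappa,\kappa^+)$ be the poset of partial functions from $\kappa^+\times\kappa$ to $2$ of size less than $\kappa$.

**Lemma 2.** *If $\kappa^{<\kappa}=\kappa$, then $\mathrm{Add}(\kappa,\kappa^+)$ forces $\neg\mathrm{IH}(\kappa)$.*

*Proof.* By the $\kappa^+$-cc, any ladder system in the extension is added by $\kappa$ many coordinates. The remaining coordinates are generic for a copy of $\mathrm{Add}(\kappa,\kappa^+)$ over that intermediate model. So it suffices to defeat a ladder system $\ell$ of the ground model.

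Let $\dot X$ name the Cohen subset of $\kappa$ added at coordinate $0$, which is unbounded. Suppose $p$ forces that $\dot D$ is a club in $\kappa$. For large regular $\theta$, take a countable $N\prec H_\theta$ containing $\kappa$, $p$, $\dot D$ and the poset. Then $\alpha=\sup(N\cap\kappa)$ is below $\kappa$ and has cofinality $\omega$.

We build $p=p_0\ge p_1\ge\cdots$ with each $p_n\in N$. Given $p_n$, choose $\beta\in N\cap\kappa$ with $\operatorname{dom}p_n\subseteq\kappa^+\times\beta$. Then choose $k\ge n$ and $\gamma\in N\cap\kappa$ with
$$\beta\le\ell_\alpha(k)<\ell_\alpha(k+1)\le\gamma.$$
Extend $p_n$ by zeros on $\{0\}\times[\beta,\gamma)$. The result is in $N$. By elementarity it has an extension $p_{n+1}\in N$ that forces some $\xi_n\in N\cap\kappa$ above $\gamma$ into $\dot D$.

The condition $\bigcup_n p_n$ forces that $\dot X$ misses infinitely many intervals of $\ell_\alpha$. It also forces $\alpha\in\dot D$, since $\ell_\alpha(n)<\xi_n<\alpha$ for all $n$. Thus no club works for $\dot X$. ∎

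## 3. The forcing

Assume GCH. A *test cardinal* is a cardinal of the form $\lambda^{+2}$ (*type 0*) or $\lambda^{+4}$ (*type 1*), where $\lambda$ is a singular cardinal.

Fix any proper class $C$ of singular cardinals. Let $\mathbb P$ be the following iteration of length $\mathrm{Ord}$, with direct limits at inaccessibles and inverse limits at other limit ordinals.

* At stage $\omega$, use Hechler forcing. It is ccc, has size $\omega_1$, and adds a dominating real.
* At each stage $\kappa\in\{\lambda^{+2},\lambda^{+4}\}$ with $\lambda\in C$, use the lottery sum of $\mathrm{Add}(\kappa,\kappa^+)$ and the trivial forcing. This is their disjoint union below a new top element.
* At all other stages, use the trivial forcing.

Let $G$ be generic. Call $\kappa$ *active* if there is a lottery at stage $\kappa$ and $G$ chooses its Cohen summand.

We count conditions up to equivalence, and "$\nu$-closed" refers to descending sequences of length less than $\nu$. We use two textbook facts about iterations with these supports.

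* If $\mu$ is regular, $\mathbb P_{\mu+1}$ is $\mu^+$-cc, and all later iterands are forced to be $\mu^+$-closed, then the tail after $\mathbb P_{\mu+1}$ is forced to be $\mu^+$-closed [5, §7].
* If this holds for every regular $\mu$, then $V[G]=\bigcup_\beta V[G_\beta]$ satisfies ZFC, and that tail adds no $\mu$-sequences of ordinals [6, Ch. 2].

The next lemma is the usual reverse Easton calculation.

**Lemma 3.** *Let $\mu$ be regular.*

(a) *$|\mathbb P_\mu|\le\mu$, with strict inequality if $\mu$ is a test cardinal. Also, $\mathbb P_{\mu+1}$ is $\mu^+$-cc and has size at most $\mu^+$.*

(b) *Every $\mu$-sequence of ordinals in $V[G]$ lies in $V[G_{\mu+1}]$.*

(c) *$V[G]$ satisfies ZFC + GCH and has the same cardinals and cofinalities as $V$.*

*Proof.* (a) Use induction on $\mu$. The poset $\mathbb P_\omega$ is trivial. For inaccessible $\mu$, the poset $\mathbb P_\mu$ is a direct limit of smaller posets. If $\mu=\nu^+$ with $\nu$ singular, then $|\mathbb P_\mu|=|\mathbb P_\nu|\le\nu^\nu=\mu$. If $\mu=\nu^+$ with $\nu$ regular, then $|\mathbb P_\mu|=|\mathbb P_{\nu+1}|\le\mu$.

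If $\mu=\nu^+$ is a test cardinal, then $\nu$ is regular and stage $\nu$ is trivial. So $|\mathbb P_\mu|\le\nu$, and $\mu^{<\mu}=\mu$ still holds in $V[G_\mu]$. In all cases, therefore, the iterand at $\mu$ is $\mu$-closed, $\mu^+$-cc and of size at most $\mu^+$. There are at most $(\mu^+)^\mu=\mu^+$ names for its elements, and the claims about $\mathbb P_{\mu+1}$ follow.

The two textbook facts now give (b) and ZFC.

(c) Suppose a regular $\theta$ of $V$ had cofinality $\mu<\theta$ in $V[G]$. By (b), a cofinal map $\mu\to\theta$ would lie in $V[G_{\mu+1}]$, contradicting the $\mu^+$-cc. So cofinalities and cardinals are preserved.

Let $\nu$ be an infinite cardinal and let $\mu=\operatorname{cf}\nu$. By (a), (b) and counting names, $V[G]$ has at most $((\nu\cdot\mu^+)^\mu)^V=\nu^+$ functions from $\mu$ to $\nu$. This is GCH at regular $\nu$. Every singular $\nu$ is then a strong limit, so $2^\nu=\nu^{\operatorname{cf}\nu}=\nu^+$. ∎

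**Proposition 4.** *$V[G]=L[A]$ for a class $A\subseteq\mathrm{Ord}$ definable in $V[G]$ without parameters.*

*Proof.* Let $\kappa$ be any test cardinal. By Lemma 3(b), $\mathrm{IH}(\kappa)$ has the same truth value in $V[G]$ and $V[G_{\kappa+1}]$. If $\kappa$ is active, it fails, by Lemma 2 applied in $V[G_\kappa]$. Otherwise $V[G_{\kappa+1}]=V[G_\kappa]$, and it holds, by Lemma 1 applied to $\mathbb P_\kappa$. So in $V[G]$,
$$\kappa\text{ is active}\iff\kappa\text{ is a test cardinal and }\mathrm{IH}(\kappa)\text{ fails}.$$
The right-hand side has no parameters and does not mention $C$.

Next we show that every $x:\mu\to2$ in $V[G]$, with $\mu$ an infinite ordinal, is the sequence of types of $\mu$ consecutive active cardinals. Let $\dot x$ be a $\mathbb P_\beta$-name for a function $\mu\to2$, and let $p$ be any condition. Choose $\gamma>\beta,\mu$ with $p\in\mathbb P_\gamma$. Let $\langle\lambda_i:i<\mu\rangle$ list the first $\mu$ members of $C$ above $\gamma$. Extend $p$ at the stages $\lambda_i^{+2}$ and $\lambda_i^{+4}$ by names that make exactly one of these two cardinals active, namely the one of type $\dot x(i)$.

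The added support has size $|\mu|$ and lies above $\mu$, so its intersection with each inaccessible is bounded there. The extension is therefore a condition. Such conditions are dense, so $G$ contains one, as required.

In particular, the active cardinals form a proper class. Put
$$A=\{\xi:\text{the }\xi\text{th active cardinal has type }1\}.$$
Every set of ordinals in $V[G]$ has the form $\{i<\mu:\xi+i\in A\}$ for some $\xi$ and $\mu$, and so belongs to $L[A]$. By Choice, every set is coded by a set of ordinals. Hence $V[G]=L[A]$. ∎

## 4. Proof of the theorem

Parts 1 and 2 hold for every $C$. To choose $C$ for part 3, we use two standard properties of large cardinals. The second is the Lévy–Solovay theorem [13] in its usual generality (see also [9]). Both are verified in Section 5.

**Lemma 5.** (a) *Each listed property is $\Sigma_2$ in $\kappa$ and its parameter.*

(b) *Each listed property of $\kappa$ is preserved by every forcing $\mathbb Q\in V_\kappa$.*

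Write each property as $\exists x\,\pi(x,\kappa,\eta)$ with $\pi$ a $\Pi_1$ formula, and call such an $x$ a *witness*. For a given $\kappa$, consider the set of instances allowed in part 3 that are true of $\kappa$ in $V$. By Lemma 5(b), each $\mathbb Q\in V_\kappa$ has a name for a witness to each of them. By Replacement, there is a least cardinal $w(\kappa)>\kappa$ such that every $\mathbb Q\in V_\kappa$ forces all these instances to have witnesses in $H_{w(\kappa)}$.

Let $E$ be the proper class of singular cardinals closed under $w$, and put
$$C=\{\min(E\setminus(\alpha+1)):\alpha\in K\}.$$
This is a proper class. If $\lambda<\lambda'$ are in $C$ and $\lambda'$ arises from $\alpha\in K$, then $\lambda\le\alpha<\lambda'$. So every limit point of $C$ is a limit point of $K$.

Suppose that $\kappa$ has one of the properties in part 3 and is not a limit point of $K$. Then $\kappa$ is inaccessible and $C\cap\kappa$ is bounded in $\kappa$. Let $\lambda=\min(C\setminus\kappa)$. Since $\lambda$ is singular, $\lambda>\kappa$, and hence $\lambda>w(\kappa)$.

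The nontrivial stages below $\lambda$ are bounded in $\kappa$, so $\mathbb P_\lambda$ is equivalent to a poset in $V_\kappa$. Thus $V[G_\lambda]$ has a witness $x$ in its $H_\lambda$. By Lemma 3(b), $V[G_\lambda]$ and $V[G]$ have the same bounded subsets of $\lambda$, and so the same $H_\lambda$. By Lévy's absoluteness theorem, this $H_\lambda$ is $\Sigma_1$-elementary in both models. So $x$ is still a witness in $V[G]$. ∎

## 5. Verification of Lemma 5

Nothing in this section is new, and it does not involve the coding.

**(a)** A statement of the form "some $V_\xi$ satisfies $\psi$" is $\Sigma_2$. So it suffices to replace class embeddings by sets whose required properties can be checked in a sufficiently large $V_\xi$. Extendibility is already in this form. The closure properties have the usual characterizations by normal ultrafilters [12, §§22, 24].

For the strength properties and Woodinness one uses extenders [12, §26]. We recall a version that covers long extenders too. Given $j$, restrict it to an elementary $e:H_{\theta^+}\to N$ with $N$ transitive, where $\theta=|V_\theta|$ exceeds all the ordinals in the definition. The requirement $V_\rho\subseteq M$ becomes $V_\rho\subseteq e(V_\theta)$.

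Conversely, given such an $e$, form the ultrapower of $V$ from pairs $(f,a)$, with $f$ a function on $V_\theta$ and $a\in e(V_\theta)$. Membership is defined by
$$(f,a)\in^*(f',a')\iff(a,a')\in e(\{(x,y):f(x)\in f'(y)\}),$$
and equality is defined likewise. Łoś's theorem gives an elementary embedding $i$ of $V$.

Suppose that $(f_n,a_n)$, for $n<\omega$, were $\in^*$-descending. Replace the values of the $f_n$ by their ranks, and collapse the at most $\theta$ ranks that occur to an ordinal below $\theta^+$. The resulting functions $\bar f_n$ lie in $H_{\theta^+}$, and the ordinals $e(\bar f_n)(a_n)$ descend, which is impossible. So the ultrapower is well-founded.

For $f:V_\theta\to V_\theta$, the pair $(f,a)$ collapses to $e(f)(a)$. Hence $i$ agrees with $e$ on $V_\theta$, and $i(V_\theta)=e(V_\theta)$. So $i$ has the required property.

**(b)** Let $j$ have critical point $\kappa$, let $\mathbb Q\in V_\kappa$, and let $g\subseteq\mathbb Q$ be generic. As $j$ fixes $\mathbb Q$ and its elements,
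$$j^+(\tau^g)=j(\tau)^g$$
defines an elementary embedding $V[g]\to M[g]$ extending $j$. Its restrictions to sets belong to $V[g]$, which suffices by (a).

*Closure.* Suppose ${}^\mu M\subseteq M$, where $\mu\ge\kappa$. A $\mu$-sequence of ordinals in $V[g]$ is computed from $g$ and a partial function $\mu\times\mathbb Q\to\mathrm{Ord}$ in $V$. That function lies in $M$. So $M[g]$ contains all $\mu$-sequences of ordinals of $V[g]$. Since $M[g]$ satisfies Choice, it is closed under $\mu$-sequences in $V[g]$.

*Strength.* Build names using a flat pairing function, that is, one that does not raise infinite ranks. Then for all $\rho\ge\kappa$,
$$V[g]_\rho=\{\tau^g:\tau\in V_\rho\text{ is a name}\}.$$
Indeed, evaluating a name does not raise rank. The other inclusion holds at $\kappa$ by inaccessibility and passes to limits. At successors, a subset $\sigma^g$ of $V[g]_\rho$ has the name $\{\langle\tau,q\rangle:\tau\in V_\rho,\ q\Vdash\tau\in\sigma\}\subseteq V_\rho$. Consequently $V_\rho\subseteq M$ implies $V[g]_\rho\subseteq M[g]$.

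*Extendibility.* Let $\rho>\kappa$. For $\kappa\le\xi<\rho$, flat pairing codes the atomic forcing relation on names in $V_\xi$ as an element of $V_\rho$, characterized by the usual recursion. One further step of the recursion handles names in $V_{\xi+1}$. The same applies to the map $x\mapsto\check x$. Letting quantifiers range over names in $V_\rho$, we see that the forcing relation for each formula over $V[g]_\rho$ is definable in $V_\rho$ from $\mathbb Q$, uniformly in $\rho$. So the formula for $j^+$ also extends $j:V_{\kappa+\eta}\to V_\zeta$ to an elementary embedding $V[g]_{\kappa+\eta}\to V[g]_\zeta$.

*Woodinness.* Let $\kappa$ be Woodin, let $\mathbb Q\in V_\kappa$, and let $f:\kappa\to\kappa$ be in $V[g]$. Since $|\mathbb Q|<\kappa$, there is $f':\kappa\to\kappa$ in $V$ with $f'(\xi)>\max(f(\xi),\xi,\operatorname{rank}\mathbb Q)$ for all $\xi$. Take $\alpha$ and $j$ witnessing Woodinness for $f'$. Then $\alpha$ is closed under $f$ and $\mathbb Q\in V_\alpha$. By the strength case, $j$ lifts and $V[g]_{j(f')(\alpha)}\subseteq M[g]$. As $j^+(f)(\alpha)\le j(f')(\alpha)$, the lift works for $f$. ∎
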